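\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,mathtools}
\usepackage{enumerate}
\usepackage{esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}

\title[The sharp fractional Moser--Trudinger inequality]{The sharp Moser--Trudinger inequality in fractional Sobolev spaces and its extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider exponential integrability in the borderline Sobolev--Slobodeckij space $W^{s,n/s}$, for all $n\geq 1$ and $0<s<1$. We first show that the exponent found by Parini and Ruf is optimal and that the Moser--Trudinger inequality holds at this exponent. We then prove that the corresponding supremum is attained on every open set of finite measure. Both proofs rest on the flux of the fundamental solution of the fractional $p$-Laplacian.
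\end{abstract}

\maketitle

\section{Introduction}

A theorem of Moser~\cite{Mos71}, which sharpens the embedding of Trudinger~\cite{Tru67}, states that for $n\geq2$ the integral $\int_\Omega \exp(\alpha|u|^{n/(n-1)})$ is bounded on $\{u\in W^{1,n}_0(\Omega):\|\nabla u\|_{L^n}\leq1\}$ if and only if $\alpha\leq n\sigma^{1/(n-1)}$. Here $\Omega\subset\R^n$ is a bounded domain and $\sigma=|\Sp|$. Compactness is lost at the limiting exponent. Nevertheless, the supremum is attained there. This was discovered by Carleson--Chang~\cite{CC86} for balls, and extended to smooth bounded domains by Flucher~\cite{Flu92} and Lin~\cite{Lin96}; see also Csat\'o--Nguyen--Roy~\cite{CNR21}.

In this paper we prove the analogues of both results for the Gagliardo seminorm. Let $n\geq1$ and $0<s<1$, and put
\[
p=\frac ns,\qquad p'=\frac{p}{p-1}=\frac{n}{n-s},\qquad
[u]=\left(\int_{\R^n}\int_{\R^n}\frac{|u(x)-u(y)|^p}{|x-y|^{2n}}\dd y\dd x\right)^{1/p}.
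\]
For a nonempty open set $\Omega\subset\R^n$ of finite measure, let $W^{s,p}_0(\Omega)$ be the completion of $C_c^\infty(\Omega)$ with respect to $[\,\cdot\,]$, and let
\[
S_\alpha(\Omega)=\sup\left\{\int_\Omega e^{\alpha|u|^{p'}}\dd x:\ u\in W^{s,p}_0(\Omega),\ [u]\leq1\right\}.
\]
Parini--Ruf~\cite{PR19} showed, for bounded Lipschitz domains and $n\geq2$, that $S_\alpha(\Omega)$ is finite for small $\alpha$ and infinite for $\alpha>\alpha^\ast$, where
\begin{equation}\label{eq-gamma}
\alpha^\ast=n\gamma^{1/(p-1)},\qquad
\gamma=2\sigma^2\int_0^1|\log r|^p\,\frac{r^{n-1}(1+r^2)}{(1-r^2)^{n+1}}\dd r
=\frac{2\sigma^2\,p!}{n!}\sum_{j=0}^\infty\frac{(n+j-1)!}{j!\,(n+2j)^p}.
\end{equation}
(We write $p!=\int_0^\infty t^pe^{-t}\dd t$, and $\sigma=2$ if $n=1$.) They left open whether $\alpha^\ast$ is the optimal exponent. Our first theorem answers this question and includes the endpoint.

\begin{theorem}\label{thm-sharp}
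There is a constant $C=C(n,s)$ with the following property. If $\Omega\subset\R^n$ is a measurable set of finite measure, $u=0$ a.e.\ outside $\Omega$ and $[u]\leq1$, then
\[
\int_\Omega e^{\alpha^\ast|u|^{p'}}\dd x\leq C|\Omega|.
\]
If $\Omega$ is moreover open and nonempty, then $S_\alpha(\Omega)<\infty$ if and only if $\alpha\leq\alpha^\ast$.
\end{theorem}

The constant does not depend on the shape of $\Omega$. This leads to the sharp inequality in the whole space, whose local version is due to Ruf~\cite{Ruf05} and Li--Ruf~\cite{LR08}.

\begin{corollary}\label{cor-whole}
Let $\Phi(z)=\sum_{j\in\mathbb N,\,j\geq p-1}z^j/j!$ and $\alpha>0$. Then
\[
\sup\left\{\int_{\R^n}\Phi(\alpha|u|^{p'})\dd x:\ [u]^p+\|u\|_{L^p(\R^n)}^p\leq1\right\}<\infty
\]
if and only if $\alpha\leq\alpha^\ast$.
\end{corollary}

Our second theorem, which takes up most of the paper, gives extremal functions.

\begin{theorem}\label{thm-ext}
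Let $\Omega\subset\R^n$ be a nonempty open set of finite measure and let $0<\alpha\leq\alpha^\ast$. Then $S_\alpha(\Omega)$ is attained.
\end{theorem}

Only the case $\alpha=\alpha^\ast$ is delicate. The set $\Omega$ may be unbounded or disconnected, and nothing is assumed about its boundary. In particular, the proof must allow for maximizing sequences that concentrate at an irregular boundary point.

We now review earlier work. The embedding of $W^{s,n/s}$ into an exponential class goes back to Peetre~\cite{Pee66}. The results of \cite{PR19} were carried over to $n=1$ by Iula~\cite{Iul17} and to the whole space by Zhang~\cite{Zha19}, in general with the same gap between admissible and inadmissible exponents. Sharp exponents are known for norms of potential type, such as $\|(-\Delta)^{s/2}u\|_{L^p}$, by the work of Adams~\cite{Ada88}, Martinazzi~\cite{Mar15} and Iula--Maalaoui--Martinazzi~\cite{IMM16}. Those proofs write $u$ as a linear potential. They cover the seminorm $[u]$ only when $p=2$, that is, when $n=1$ and $s=1/2$. In that case $\alpha^\ast=2\pi^2$, and Mancini--Martinazzi~\cite{MM20} obtained extremals on an interval by means of the harmonic extension. We know of no earlier proof of Theorem~\ref{thm-sharp} or Theorem~\ref{thm-ext} for any other pair $(n,s)$.

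Our starting point comes from the theory of isolated singularities. Extending the work of Serrin~\cite{Ser64,Ser65}, Kim--Lee~\cite{KL24} attach to a solution $u$ of a fractional $p$-Laplace type equation in a punctured domain the number $K=\mathcal E(u,\varphi)$. Here $\mathcal E$ is the form associated with the equation and $\varphi$ is any cut-off function equal to $1$ near the puncture. This flux does not depend on $\varphi$. By taking a truncation for $\varphi$, they compare the size of $u$ with a capacity. We use this idea, although none of the theorems of \cite{KL24}, for the function
\[
\Gamma(x)=-\log|x|,
\]
which is the fundamental solution when $sp=n$; see Del Pezzo--Quaas~\cite{DPQ23}. Its flux is exactly the number $\gamma$ in \eqref{eq-gamma}. The comparisons in \cite{KL24} lose multiplicative constants. To avoid this loss, we localize the flux identity in the variable $t=-\log|x|$ and keep the remainder in the convexity inequality, which is an excess function in the sense of Weierstrass. The energy of any function then splits, at any radius, into an outer and an inner part, and both parts are monotone in the radius.

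Theorem~\ref{thm-sharp} follows quickly from this splitting. As in \cite{Mos71} we first symmetrize, and as in \cite{Ada88} we conclude by estimating the measure of a sublevel set.

For Theorem~\ref{thm-ext} we keep the general plan of \cite{CC86,Flu92}, which is to bound the level of concentrating sequences and then to exceed that level. The classical proofs depend on an explicit blow-up profile and on transplantation along the level sets of a Green function. Neither tool is at our disposal, and we argue as follows.
\begin{enumerate}[(i)]
\item We construct a blow-up profile $w$ from a renormalized variational problem in $\R^n$. A hole-filling argument shows that its excess decays faster than every power of $\log|x|$ at infinity (Lemma~\ref{lem-profile}).
\item From a concentrating maximizing sequence we extract a function $G$ with a logarithmic singularity. The level of the sequence is bounded in terms of the renormalized energies of $G$ and $w$ (Lemma~\ref{lem-upper}).
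\item We glue $w$ into $G$ at a well chosen radius $e^{-m}$, and restore the exterior condition by taking the minimum with $(1+C/m)G$. These operations cost $o(1/m)$, while the strict convexity of $z\mapsto z^{p'}$ gains $c/m$ (Lemma~\ref{lem-lower}).
\end{enumerate}
The proof uses no regularity theory and does not need the value of the concentration level.

Section~\ref{sec-preliminaries} fixes the notation and contains the flux identity. In Section~\ref{sec-excess} we introduce the excess and prove the gluing estimates. Theorem~\ref{thm-sharp} and Corollary~\ref{cor-whole} are proved in Section~\ref{sec-sharp}, and Theorem~\ref{thm-ext} in Section~\ref{sec-extremal}.

\section{Preliminaries}\label{sec-preliminaries}

\emph{From now on $n\geq1$, $0<s<1$ and $p=n/s$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $n$ and $s$ and may change from line to line.}

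We write $u\wedge v=\min\{u,v\}$, $u\vee v=\max\{u,v\}$ and $u_+=u\vee0$. We work with the normalized energy
\[
E(u)=\gamma^{-1}[u]^p,
\]
which is invariant under translations and dilations. After multiplying $u$ by $\gamma^{1/p}$, the integrand $e^{\alpha^\ast|u|^{p'}}$ with the constraint $[u]\leq1$ becomes $e^{n|u|^{p'}}$ with the constraint $E(u)\leq1$.

\subsection{Function spaces}

We denote by $u^\ast$ the symmetric decreasing rearrangement of $u$.

\begin{theorem}[P\'olya--Szeg\H{o} inequality]\label{thm-PS}
\textup{(Almgren--Lieb~\cite[Theorem~9.2]{AL89}; see also \cite[Appendix~A]{FS08})}
If $u\in L^p(\R^n)$ is nonnegative, then $E(u^\ast)\leq E(u)$.
\end{theorem}

The convexity of $|\cdot|^p$ gives the well-known inequality
\begin{equation}\label{eq-lattice}
|a\wedge b-a'\wedge b'|^p+|a\vee b-a'\vee b'|^p\leq|a-a'|^p+|b-b'|^p
\end{equation}
for real numbers. The increments of $u\wedge a$ and $(u-a)_+$ have the same sign and add up to those of $u$, so
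\begin{equation}\label{eq-super}
E(u\wedge a)+E((u-a)_+)\leq E(u)\qquad\text{for all }a\in\R.
\end{equation}
If $|\{u\neq0\}|\leq|B_1|$, then for every $x$ the set $B_3(x)\setminus(B_1\cup\{u\neq0\})$ has measure at least $|B_1|$. Hence
\begin{equation}\label{eq-Lp}
\|u\|_{L^p(\R^n)}^p\leq C\int_{\R^n}\int_{\R^n\setminus B_1}\frac{|u(x)-u(y)|^p}{|x-y|^{2n}}\dd y\dd x .
\end{equation}

\begin{lemma}\label{lem-space}
Let $\Omega$ be an open set of finite measure and let $X=W^{s,p}_0(\Omega)$.
\begin{enumerate}[\rm(i)]
\item The space $X$ embeds into $L^p(\R^n)$. Every bounded sequence in $X$ has a subsequence that converges weakly and a.e.\ to an element of $X$.
\item If $u\in X$ and $T$ is Lipschitz with $T(0)=0$, then $T(u)\in X$.
\item If $u\in X$, $0\leq v\leq u$ and $E(v)<\infty$, then $v\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The embedding follows from \eqref{eq-Lp} and scaling. The space $X$ is isometric to a closed subspace of $L^p(\R^{2n})$, so it is reflexive. Together with the compactness of $W^{s,p}(B)\subset L^p(B)$ for balls $B$ \cite[Theorem~7.1]{DNPV12}, this gives (i).

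By mollification, $X$ contains all functions of finite energy with compact support in $\Omega$. Let $u_j\in C_c^\infty(\Omega)$ converge to $u$ in $X$. Then $T(u_j)$ and $v\wedge(u_j)_+$ are such functions. They have bounded energy and converge in $L^p$ to $T(u)$ and $v$, respectively. Thus (ii) and (iii) follow from (i).
\end{proof}

\subsection{Flux of the fundamental solution}

We write $x=e^{-t}\omega$ with $t=\Gamma(x)\in\R$ and $\omega\in\Sp$, and we use the notation
\[
u(t,\omega)=u(e^{-t}\omega),\qquad \bar u(t)=\fint_{\Sp}u(t,\omega)\dd\omega,\qquad B^t=B_{e^{-t}}(0).
\]
For radial $u$ we simply write $u(t)$. Note that a radially nonincreasing function is nondecreasing in $t$. If $x=e^{-t}\omega$ and $y=e^{-t-h}\omega'$, then
\[
\frac{\mathrm dx\dd y}{|x-y|^{2n}}=\frac{\mathrm dt\dd h\dd\omega\dd\omega'}{(2\cosh h-2\omega\cdot\omega')^n}.
\]
On $(0,\infty)\times\Sp\times\Sp$ we consider the measure
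\[
\mathrm d\mu=\frac2\gamma\,\frac{h^p\dd h\dd\omega\dd\omega'}{(2\cosh h-2\omega\cdot\omega')^n},
\]
and we denote integration against $\mu$ by $\langle\,\cdot\,\rangle$. For $r=e^{-h}$ we have $2\cosh h-2\omega\cdot\omega'=|\omega-r\omega'|^2/r$ and
\[
\fint_{\Sp}|\omega-r\omega'|^{-2n}\dd\omega=\frac{1+r^2}{(1-r^2)^{n+1}}.
\]
The last identity is immediate for $n=1$, and follows from the reproducing property of the Poisson kernel of the ball for $n\geq2$. By \eqref{eq-gamma}, $\mu$ is therefore a probability measure; note that $\gamma<\infty$ because $p>n$. Given $h$, each of $\omega$ and $\omega'$ is uniformly distributed. Moreover,
\begin{equation}\label{eq-tail}
\mu(\{h>r\})\leq C(1+r)^pe^{-nr}\leq Ce^{-nr/2}\qquad\text{for }r\geq0 .
\end{equation}

We define the difference quotient and the energy density of $u$ by
\[
D_tu=\frac{u(t+h,\omega')-u(t,\omega)}{h},\qquad e_u(t)=\langle|D_tu|^p\rangle .
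\]
Then $D_t\Gamma=1$, and
\begin{equation}\label{eq-density}
E(u)=\int_\R e_u,\qquad \int_t^\infty e_u=\frac1\gamma\int_{B^t}\int_{B^t}\frac{|u(x)-u(y)|^p}{|x-y|^{2n}}\dd y\dd x .
\end{equation}
Likewise, $\int_{-\infty}^te_u$ is the contribution of the pairs $(x,y)\notin B^t\times B^t$.

\begin{definition}
The class $\cC$ consists of all $u\in L^p_{\mathrm{loc}}(\R^n)$ with $e_u\in L^1_{\mathrm{loc}}(\R)$. The class $\cC_0$ consists of all $u\in\cC\cap L^p(\R^n)$ with $\int_{-\infty}^0e_u<\infty$. For $u\in\cC$ we set
\[
A_u(t)=\left\langle\frac1h\int_t^{t+h}\bar u(\tau)\dd\tau\right\rangle,\qquad
H_u(t)=A_{u-\Gamma}(t)=A_u(t)-t-\tfrac12\langle h\rangle .
\]
\end{definition}

Both classes are vector lattices, and $\cC$ contains $\Gamma$ and the constants. If $\eta$ is a bounded Lipschitz function of $t$, then
\begin{equation}\label{eq-product}
D_t(\eta u)=\eta(t+h)D_tu+u(t,\omega)D_t\eta ,
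\end{equation}
so $\eta u\in\cC$ for $u\in\cC$. An element of $\cC$ with bounded support lies in $\cC_0$, since $|x|^{-2n}$ is integrable at infinity.

The number $A_u(t)$ is an average of $u$ over $B^t$. In particular,
\begin{equation}\label{eq-uA}
u(t)\leq A_u(t)\qquad\text{if $u$ is radially nonincreasing.}
\end{equation}

\begin{lemma}[Flux identity]\label{lem-flux}
Let $u\in\cC$. Then $A_u$ is well defined and locally absolutely continuous, and
\begin{equation}\label{eq-flux}
A_u'(t)=\langle D_tu\rangle\qquad\text{for a.e.\ }t.
\end{equation}
There is a probability density $\rho$ on $(0,\infty)$, with $\rho(r)\leq C(1+r)^pe^{-nr}$, such that
\begin{equation}\label{eq-rho}
\int_t^{t+1}A_u=\int_0^\infty\rho(r)\bar u(t+r)\dd r,\qquad
\int_t^{t+1}|A_u|\leq C\left(\fint_{B^t}|u|^p\right)^{1/p}.
\end{equation}
Consequently, for all $a,t\in\R$,
\begin{equation}\label{eq-Asup}
\sup_{[t,t+1]}|A_u-a|\leq C\left(\fint_{B^t}|u-a|^p\right)^{1/p}+\left(\int_t^{t+1}e_u\right)^{1/p}.
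\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq-flux} and \eqref{eq-rho} we may assume that $u\geq0$. By Tonelli's theorem, the identity in \eqref{eq-rho} holds with $\rho$ the density of $\xi_1+h\xi_2$, where $\xi_1$ and $\xi_2$ are uniformly distributed on $(0,1)$ and $\xi_1,\xi_2,h$ are independent. We have $\rho(r)\leq\mu(\{h>r-1\})$, so the bound for $\rho$ follows from \eqref{eq-tail}. Therefore
\[
\int_t^{t+1}A_u\leq C\fint_{B^t}(1+\Gamma-t)^pu\dd x,
\]
and H\"older's inequality completes the proof of \eqref{eq-rho}. In particular, $A_u$ is finite a.e.

For each $h>0$ and $t_1<t_2$,
\[
\frac1h\int_{t_2}^{t_2+h}\bar u-\frac1h\int_{t_1}^{t_1+h}\bar u=\int_{t_1}^{t_2}\frac{\bar u(t+h)-\bar u(t)}h\dd t .
\]
The right-hand side is $\mu$-integrable because $\langle|D_tu|\rangle\leq e_u(t)^{1/p}$, and its integral is $\int_{t_1}^{t_2}\langle D_tu\rangle\dd t$. Hence $A_u$ is finite everywhere and \eqref{eq-flux} holds. Finally, \eqref{eq-Asup} follows from $|A_u'|^p\leq e_u$ and from \eqref{eq-rho} applied to $u-a$.
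\end{proof}

To explain the name of the lemma, we integrate \eqref{eq-flux} over $\R$ for a function $\varphi\in C_c^\infty(\R^n)$. The result is
\[
\int_{\R^n}\int_{\R^n}\frac{|\Gamma(x)-\Gamma(y)|^{p-2}(\Gamma(x)-\Gamma(y))(\varphi(x)-\varphi(y))}{|x-y|^{2n}}\dd y\dd x=\gamma\,\varphi(0).
\]
Thus $\gamma$ is the invariant $K$ of \cite{KL24} for the solution $\Gamma$.

\section{Excess estimates}\label{sec-excess}

In this section we measure how far a function is from $\Gamma$, and we show that two functions can be glued cheaply at any radius where both are close to $\Gamma$ up to constants.

\subsection{Monotone quantities}

Let
\[
\beta(z)=|1+z|^p-1-pz,\qquad
\phi(z)=\begin{cases}z^2&\text{if }|z|\leq1,\\ |z|^p&\text{if }|z|>1.\end{cases}
\]
The function $\beta$ is convex and $c\phi\leq\beta\leq C\phi$. Hence $\phi$ satisfies Jensen's inequality up to a constant factor. Moreover, $\phi$ is increasing in $|z|$ and $\phi(\lambda z)\leq\lambda^{p+2}\phi(z)$ for $\lambda\geq1$, so that
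\begin{equation}\label{eq-sum}
\phi(z_1+\dots+z_N)\leq N^{p+2}\big(\phi(z_1)+\dots+\phi(z_N)\big).
\end{equation}

The \emph{excess} of $u\in\cC$ is the nonnegative function $d_u(t)=\langle\beta(D_tu-1)\rangle$. By the flux identity,
\begin{equation}\label{eq-excess}
d_u=e_u-pA_u'+p-1 .
\end{equation}
Clearly
\begin{equation}\label{eq-de}
d_u\leq C(1+e_u),\qquad e_u\leq C(1+d_u).
\end{equation}
Jensen's inequality gives $|A_u'|^p\leq e_u$ and $\beta(H_u')\leq d_u$. Hence, for every $\varepsilon>0$,
\begin{equation}\label{eq-slope}
|A_u'|\leq\varepsilon+C_\varepsilon e_u,\qquad
|A_u'-1|=|H_u'|\leq C\big(\sqrt{d_u}+d_u\big)\leq\varepsilon+C_\varepsilon d_u .
\end{equation}

We define the \emph{outer} and the \emph{inner energy} of $u\in\cC$ by
\[
Q_u(t)=\int_{-\infty}^te_u-pA_u(t)+(p-1)t,\qquad
P_u(t)=\int_t^\infty e_u+pA_u(t)-(p-1)t .
\]
Each of them is either finite for all $t$ or identically $+\infty$. When they are finite, \eqref{eq-excess} shows that
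\begin{equation}\label{eq-monotone}
Q_u'=d_u\geq0,\qquad P_u'=-d_u\leq0,\qquad Q_u+P_u=E(u).
\end{equation}
In particular, the limits $Q_u(\infty)$ and $P_u(-\infty)$ exist in $(-\infty,\infty]$. The value $P_u(t)$ depends only on the restriction of $u$ to $B^t$. By \eqref{eq-Asup},
\begin{equation}\label{eq-infty}
A_u(t)\to0\quad\text{and}\quad Q_u(t)-(p-1)t\to0\qquad\text{as }t\to-\infty,\quad\text{if }u\in\cC_0 .
\end{equation}

\begin{lemma}\label{lem-coercive}
Suppose that $E(u)<\infty$ and $|\{u\neq0\}|\leq|B_1|$. Then $u\in\cC_0$ and
\begin{equation}\label{eq-coercive}
\|u\|_{L^p(\R^n)}^p+|A_u(0)|^p\leq C\int_{-\infty}^0e_u,\qquad Q_u(0)\geq\frac12\int_{-\infty}^0e_u-C .
\end{equation}
If in addition $u\geq0$, then
\begin{equation}\label{eq-capacity}
E(u)\geq p\,u^\ast(t)-(p-1)t-C\qquad\text{for all }t\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{eq-coercive} follows from \eqref{eq-Lp} and from \eqref{eq-Asup} with $t=-1$ and $a=0$. The second is then a consequence of Young's inequality. If $u\geq0$ and $t\geq0$, then Theorem~\ref{thm-PS} and \eqref{eq-monotone} give
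\[
E(u)\geq Q_{u^\ast}(t)+P_{u^\ast}(t)\geq Q_{u^\ast}(0)+pA_{u^\ast}(t)-(p-1)t .
\]
It remains to apply \eqref{eq-coercive} and \eqref{eq-uA} to $u^\ast$.
\end{proof}

\subsection{Gluing estimates}

Because of the long-range interactions, the cost of gluing at the radius $e^{-m}$ involves all scales. It is controlled by the weighted excess
\[
\delta_u(m)=\int_\R e^{-n|t-m|/4}\,d_u(t)\dd t .
\]

\begin{lemma}[Poincar\'e inequality]\label{lem-Poincare}
For $u\in\cC$ and $m\in\R$,
\[
\int_\R e^{-n|t-m|/2}\fint_{\Sp}\phi\big(u(t,\omega)-t-H_u(m)\big)\dd\omega\dd t\leq C\delta_u(m).
\]
\end{lemma}

\begin{proof}
After a dilation we may assume that $m=0$. Let $\psi=u-\Gamma$, so that $d_u(t)=\langle\beta(D_t\psi)\rangle$. For $j\in\mathbb Z$, we equip $Z_j=[j,j+1)\times\Sp$ with the normalized product measure. Let $a_j$ be the mean of $\psi$ over $Z_j$, and let $\Delta_j=\int_j^{j+1}d_u$.

The density of $\mu$ is bounded from below on $\{1<h<4\}$. Thus
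\[
\int_{Z_j}\int_{Z_{j+i}}\phi(\psi(x)-\psi(y))\leq C\Delta_j\qquad\text{for }i=2,3.
\]
Jensen's inequality and \eqref{eq-sum} yield
\[
\int_{Z_j}\phi(\psi-a_{j+2})+\phi(a_{j+3}-a_{j+2})\leq C\Delta_j .
\]
We write $a_{j+2}-a_2$ as a telescoping sum and use \eqref{eq-sum} again to get
\[
\int_{Z_j}\phi(\psi-a_2)\leq C(1+|j|)^{p+2}\sum_{|i|\leq|j|}\Delta_i .
\]
Multiplying by $e^{-n|j|/2}$ and summing over $j$ proves the lemma with $a_2$ in place of $H_u(0)$.

By this estimate, \eqref{eq-rho} and Jensen's inequality, $\phi(\int_0^1H_u-a_2)\leq C\delta_u(0)$. We also have
\[
\phi\Big(H_u(0)-\int_0^1H_u\Big)\leq\phi\Big(\int_0^1|H_u'|\Big)\leq C\Delta_0 .
\]
Hence $\phi(H_u(0)-a_2)\leq C\delta_u(0)$, and the lemma follows from \eqref{eq-sum}.
\end{proof}

For $u,w\in\cC$ and $m\in\R$, we define
\[
u\#_mw=(1-\eta)u+\eta w,\qquad\text{where }\eta=(\Gamma-m)_+\wedge1 .
\]
This function belongs to $\cC$. It equals $u$ outside $B^m$ and $w$ in $B^{m+1}$. It is essential for us that the errors in the next lemma are linear in the excess.

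\begin{lemma}\label{lem-glue}
Let $m\in\R$, and let $w\in\cC$ satisfy $\int_0^\infty e_w<\infty$.
\begin{enumerate}[\rm(i)]
\item If $u\in\cC_0$ and $H_u(m)=H_w(m)$, then
\[
E(u\#_mw)\leq Q_u(m)+P_w(m)+C\delta_u(m)+C\delta_w(m).
\]
\item The function $v=(\Gamma+H_w(m))\#_mw$ satisfies $P_v(-\infty)\leq P_w(m)+C\delta_w(m)$.
\item If $u,\tilde u\in\cC_0$ coincide outside $B^m$, then $Q_{\tilde u}(m)\geq Q_u(m)-C\delta_u(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_1,u_2\in\cC$ satisfy $H_{u_1}(m)=H_{u_2}(m)=a$, and let $v=u_1\#_mu_2$. We claim that
\begin{equation}\label{eq-cross}
I(v)\coloneqq\int_{-\infty}^{m+1}\big\langle\mathbf 1_{\{t+h>m\}}\,\beta(D_tv-1)\big\rangle\dd t\leq C\delta_{u_1}(m)+C\delta_{u_2}(m).
\end{equation}
Put $\psi_i=u_i-\Gamma-a$, $\psi=(1-\eta)\psi_1+\eta\psi_2$ and $\Psi=|\psi_1|+|\psi_2|$. Then $D_tv-1=D_t\psi$.

On the part of the domain of integration where $h\leq1$, we have $|t-m|<1$. There \eqref{eq-product} gives
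\[
|D_t\psi|\leq|D_t\psi_1|+|D_t\psi_2|+\Psi(t,\omega).
\]
On the part where $h>1$, we use
\[
|D_t\psi|\leq\Psi(t,\omega)+\Psi(t+h,\omega').
\]
For the first term, note that $h>m-t$. For the second term, substitute $\tau=t+h>m$ and note that $h>\tau-m-1$. By \eqref{eq-tail} and \eqref{eq-sum}, we arrive at
\[
I(v)\leq C\int_{m-1}^{m+1}(d_{u_1}+d_{u_2})+C\int_\R e^{-n|t-m|/2}\fint_{\Sp}\phi(\Psi(t,\omega))\dd\omega\dd t .
\]
Now Lemma~\ref{lem-Poincare} gives \eqref{eq-cross}.

Since $D_tv=D_tu_1$ when $t+h\leq m$, we have
\begin{equation}\label{eq-compare}
\int_{t_0}^{m+1}d_v\leq\int_{t_0}^md_{u_1}+I(v)\qquad\text{for all }t_0<m .
\end{equation}
In (i) and (ii) we take $u_2=w$, so that $P_v(m+1)=P_w(m+1)\leq P_w(m)$.

For (i), let $u_1=u$. Then $v\in\cC_0$, because $v-u$ has bounded support. Letting $t_0\to-\infty$ in \eqref{eq-compare} and using \eqref{eq-monotone} and \eqref{eq-infty}, we obtain $Q_v(m+1)\leq Q_u(m)+I(v)$. Adding $P_v(m+1)$ proves (i).

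For (ii), let $u_1=\Gamma+H_w(m)$. Then $d_{u_1}=0$, and \eqref{eq-compare} gives $P_v(-\infty)\leq P_v(m+1)+I(v)$.

For (iii), we have $D_t\tilde u=D_tu$ when $t+h\leq m$. Since $\beta\geq0$, it follows that $\int_{t_0}^md_{\tilde u}\geq\int_{t_0}^md_u-I(u)$. We let $t_0\to-\infty$ and use \eqref{eq-infty} together with \eqref{eq-cross} for $u_1=u_2=u$.
\end{proof}

\section{Sharp exponent}\label{sec-sharp}

Here we prove Theorem~\ref{thm-sharp} and Corollary~\ref{cor-whole}. Suppose that $|\Omega|=|B_1|$, and that $u\geq0$ vanishes outside $\Omega$ and satisfies $E(u)\leq1$. Then
\begin{equation}\label{eq-F}
\int_\Omega e^{nu^{p'}}\dd x=\sigma\int_0^\infty e^{-nF(t)}\dd t,\qquad\text{where }F(t)=t-u^\ast(t)^{p'} .
\end{equation}
The next lemma says that, away from $t=0$, the function $F$ can be small at one scale only.

\begin{lemma}\label{lem-scale}
Let $u$ and $F$ be as above. There is $C_1=C_1(n,s)\geq1$ such that $F\geq-C_1$ on $[0,\infty)$, and such that for every $\lambda\geq1$,
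\begin{equation}\label{eq-scale}
0\leq t\leq\tau,\quad F(t)\leq\lambda,\quad F(\tau)\leq\lambda\qquad\Longrightarrow\qquad\min\{t,\tau-t\}\leq C_1\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau\geq1$ and $U=\tau^{1/p}u^\ast$, so that $E(U)\leq\tau$. By Lemma~\ref{lem-coercive} and \eqref{eq-monotone},
\begin{equation}\label{eq-chain}
-C\leq Q_U(0)\leq Q_U(\tau)\leq p(\tau-A_U(\tau)).
\end{equation}
Hence $U(\tau)\leq A_U(\tau)\leq\tau+C$. The function $\theta(z)=\tau^{1-p'}z^{p'}$ is increasing and $C$-Lipschitz on $[0,\tau+C]$, and $(u^\ast)^{p'}=\theta(U)$. Thus $F(\tau)\geq-C$. Since $u^\ast$ is monotone, $F$ is bounded from below on $[0,1]$ as well.

In \eqref{eq-scale} we may assume that $\tau\geq1$. From $F(\tau)\leq\lambda$ we get
\begin{equation}\label{eq-height}
A_U(\tau)\geq U(\tau)\geq\tau^{1/p}(\tau-\lambda)_+^{1/p'}\geq\tau-\lambda .
\end{equation}
Then \eqref{eq-chain} and \eqref{eq-coercive} show that $\int_0^\tau d_U\leq C\lambda$ and $A_U(0)\leq C\lambda$. Let $r=\min\{t,\tau-t\}$. We integrate the second inequality in \eqref{eq-slope} between $t$ and the nearer endpoint of $[0,\tau]$, and obtain
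\[
U(t)\leq A_U(t)\leq t+\varepsilon r+C_\varepsilon\lambda .
\]
The function $z-\theta(z)$ is concave and vanishes at $0$ and $\tau$. Its value at $\tau/2$ shows that $t-\theta(t)\geq(1-2^{1-p'})r$. Therefore
\[
\lambda\geq F(t)=t-\theta(U(t))\geq(1-2^{1-p'})r-C(\varepsilon r+C_\varepsilon\lambda).
\]
Choosing $\varepsilon$ small gives $r\leq C\lambda$.
\end{proof}

By \eqref{eq-scale}, the set $\{t>C_1\lambda:F(t)\leq\lambda\}$ has diameter at most $C_1\lambda$. Hence, for all $\lambda\geq1$,
\begin{equation}\label{eq-distribution}
|\{t\geq0:F(t)\leq\lambda\}|\leq2C_1\lambda,\qquad\int_{\{t\geq0:\,F(t)>\lambda\}}e^{-nF}\dd t\leq C\lambda e^{-n\lambda}.
\end{equation}
The second bound follows from the first by summing over the sets $\{\lambda+j<F\leq\lambda+j+1\}$, $j\geq0$.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
We may replace $u$ by $|u|$ and dilate so that $|\Omega|=|B_1|$. The inequality then follows from \eqref{eq-F}, the bound $F\geq-C_1$ and \eqref{eq-distribution} with $\lambda=1$.

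The failure for $\alpha>\alpha^\ast$ is known \cite{PR19,Iul17}, and the flux identity gives a short proof of it. We may assume that $\overline B_1\subset\Omega$. The function $M_L=\Gamma_+\wedge L$ satisfies $0\leq D_tM_L\leq1$. Hence $e_{M_L}\leq A_{M_L}'$, and so $[M_L]^p\leq\gamma L$. For $u=(\gamma L)^{-1/p}M_L$ we find
\[
\int_{B^L}e^{\alpha u^{p'}}\dd x=|B_1|\,e^{nL(\alpha/\alpha^\ast-1)}\to\infty\qquad\text{as }L\to\infty. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-whole}]
We use the truncation argument of Lam--Lu~\cite{LL13}. Let $u\neq0$ be admissible, and put $\theta=\|u\|_{L^p}^p\in(0,1)$. The set $\Omega=\{|u|>\theta^{1/p}\}$ has measure at most $1$. Outside $\Omega$ we have $|u|\leq1$, and thus $\Phi(\alpha^\ast|u|^{p'})\leq C|u|^p$.

The function $v=(1-\theta)^{-1/p}(|u|-\theta^{1/p})_+$ vanishes outside $\Omega$ and satisfies $[v]\leq1$. In $\Omega$, H\"older's inequality gives
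\[
|u|=(1-\theta)^{1/p}v+\theta^{1/p}\leq(v^{p'}+1)^{1/p'} .
\]
So the supremum is finite for $\alpha\leq\alpha^\ast$ by Theorem~\ref{thm-sharp}. For $\alpha>\alpha^\ast$, the functions $(\gamma L+\|\Gamma_+\|_{L^p}^p)^{-1/p}M_L$ show that it is infinite.
\end{proof}

\section{Extremal functions}\label{sec-extremal}

This section is devoted to Theorem~\ref{thm-ext}. \emph{We fix an open set $\Omega$ and assume, after a dilation, that $|\Omega|=|B_1|$.} We write $X=W^{s,p}_0(\Omega)$ and
\[
S=S_{\alpha^\ast}(\Omega)=\sup\left\{\int_\Omega e^{n|u|^{p'}}\dd x:\ u\in X,\ E(u)\leq1\right\}\in(|\Omega|,\infty).
\]
We will linearize the exponent by means of the inequality
\begin{equation}\label{eq-Young}
\frac{z^{p'}}{L^{p'-1}}\geq p'z-\frac{L}{p-1}+\frac cL\,\mathbf 1_{\{|z-L|\geq1\}}\qquad\text{for }z\geq0,\ L\geq1 .
\end{equation}
To see it, subtract the first two terms on the right from the left-hand side. The result is convex in $z$, has its minimum $0$ at $z=L$, and is at least $c/L$ at $z=L\pm1$. Together with Theorem~\ref{thm-sharp}, \eqref{eq-Young} shows that
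\begin{equation}\label{eq-Onofri}
\int_{\{v>0\}}e^{np'v}\dd x\leq C\,|\{v>0\}|\,e^{nE(v)/(p-1)}\qquad\text{for }v\geq0 .
\end{equation}

We start with the blow-up profile. Let $\cW$ be the class of all $w\in\cC$ such that $\int_0^\infty e_w<\infty$, $w$ is bounded from below on every ball, and $w-\Gamma$ is constant outside some ball. We define
\[
J(w)=\frac{p-1}n\log\int_{\R^n}e^{np'w}\dd x-P_w(-\infty),\qquad J^\ast=\sup_{w\in\cW}J(w).
\]
For $w\in\cW$ the integral is finite, by \eqref{eq-Onofri} applied to $w_+$ and because $|x|^{-np'}$ is integrable at infinity. We use the same formula for any $w\in\cC$ for which both terms are finite. If $\tilde w(t,\omega)=w(t-\ell,\omega)+a$, then
\begin{equation}\label{eq-invariance}
P_{\tilde w}(-\infty)=P_w(-\infty)+pa-(p-1)\ell,\qquad J(\tilde w)=J(w).
\end{equation}

\begin{lemma}[Blow-up profile]\label{lem-profile}
The number $J^\ast$ is finite. There exist a radially nonincreasing $w\in\cC$ and constants $c_0,C>0$ such that $P_w(-\infty)<\infty$, $J(w)\geq J^\ast$, and
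\begin{alignat}{3}
e^{np'w(t)-nt}&\leq Ce^{-c_0|t|},&\qquad w(t)&\leq t+C&\qquad&\text{for all }t\in\R,\label{eq-w1}\\
|H_w(-N)|&\leq C,&\qquad\delta_w(-N)&\leq CN^{-3}&\qquad&\text{for all }N\geq1.\label{eq-w2}
\end{alignat}
\end{lemma}

\begin{proof}
The function $\Gamma\wedge0$ belongs to $\cW$ and satisfies $|D_t(\Gamma\wedge0)-1|\leq\mathbf 1_{\{t+h>0\}}$. Its excess is thus integrable on $(-\infty,0)$, and so $J^\ast>-\infty$.

\emph{Step 1: symmetrization.} Let $w\in\cW$. After adding a constant, we can find $t_0$ such that $w=\Gamma$ outside $B^{t_0}$ and $w\geq t_0$ in $B^{t_0}$. The rearrangement $w^\ast$ has the same two properties. For $t<t_0-1$, the function $(w-t)_+$ has finite energy, and its rearrangement is $(w^\ast-t)_+$. In particular, $w^\ast\in\cW$ by Theorem~\ref{thm-PS}. By \eqref{eq-density},
\[
E((w-t)_+)=\int_t^\infty e_w+\frac2\gamma\int_{B^t}\int_{\R^n\setminus B^t}\frac{(w(x)-t)^p}{|x-y|^{2n}}\dd y\dd x,
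\]
and the same holds for $w^\ast$. The two double integrals differ only in the contribution of $x\in B^{t_0}$, which is $O(|t|^pe^{nt})$ as $t\to-\infty$. Moreover, $A_w(t)-A_{w^\ast}(t)\to0$ by \eqref{eq-infty}. Hence
\[
P_w(t)-P_{w^\ast}(t)=E((w-t)_+)-E((w^\ast-t)_+)+o(1)\geq o(1),
\]
and therefore $J(w^\ast)\geq J(w)$.

\emph{Step 2: compactness.} Let $w_j\in\cW$ be radially nonincreasing, with $J(w_j)>-\infty$ and $J(w_j)\to J^\ast$. The function $g_j(t)=A_{w_j}(t)-t/p'$ tends to $-\infty$ as $|t|\to\infty$, by \eqref{eq-slope}. In view of \eqref{eq-invariance}, we may assume that $\max g_j=g_j(0)=0$. Then
\[
\Pi_j\coloneqq P_{w_j}(-\infty)=\int_{-\infty}^0d_{w_j}+\int_0^\infty e_{w_j}.
\]
We integrate the first inequality in \eqref{eq-slope} for $t>0$, and the second for $t<0$, with a small $\varepsilon$. Using also \eqref{eq-uA}, we get
\begin{equation}\label{eq-gj}
w_j(t)-\frac t{p'}\leq g_j(t)\leq\min\{0,\,C\Pi_j-c|t|\}.
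\end{equation}
It follows that
\[
\int_{\R^n}e^{np'w_j}\dd x=\sigma\int_\R e^{np'w_j(t)-nt}\dd t\leq C(1+\Pi_j),
\]
and so $J(w_j)\leq C+C\log(1+\Pi_j)-\Pi_j$. Thus $J^\ast<\infty$ and $(\Pi_j)$ is bounded.

By \eqref{eq-de}, the numbers $\delta_{w_j}(0)$ are bounded as well. Lemma~\ref{lem-Poincare} and monotonicity now show that the $w_j$ are uniformly bounded on compact intervals of $t$. By Helly's theorem, a subsequence converges pointwise to a function $w$ that is nondecreasing in $t$. By \eqref{eq-gj} and dominated convergence, $A_w(0)=0$ and $\int e^{np'w_j}\dd x\to\int e^{np'w}\dd x$. Fatou's lemma gives
\[
\int_{-\infty}^0d_w+\int_0^\infty e_w\leq\liminf_{j\to\infty}\Pi_j .
\]
Hence $w\in\cC$, $P_w(-\infty)<\infty$ and $J(w)\geq J^\ast$. The estimate \eqref{eq-gj} also gives the first inequality in \eqref{eq-w1}, and the second one for $t\geq0$.

\emph{Step 3: decay of the excess.} For $N\geq1$, the function $v=(\Gamma+H_w(-N))\#_{-N}\,w$ belongs to $\cW$. Lemma~\ref{lem-glue}(ii) and the first inequality in \eqref{eq-w1} give
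\[
P_v(-\infty)\leq P_w(-\infty)-\int_{-\infty}^{-N}d_w+C\delta_w(-N),\qquad
\int_{\R^n}e^{np'v}\geq\int_{\R^n}e^{np'w}-Ce^{-c_0N}.
\]
By \eqref{eq-de}, the half-line $t>0$ contributes at most $Ce^{-nN/4}$ to $\delta_w(-N)$. Since $J(v)\leq J^\ast\leq J(w)$, we conclude that
\[
\int_{-\infty}^{-N}d_w\leq C\int_{-\infty}^0e^{-n|t+N|/4}d_w(t)\dd t+Ce^{-cN}
\]
for large $N$, and then for all $N\geq1$ after enlarging $C$.

Let $\mathfrak m_i=\int_{-\infty}^0(1+|t|)^id_w(t)\dd t$. Multiplying the last inequality by $N^i$ and integrating over $N\geq1$, we find $\mathfrak m_{i+1}\leq C(i)(1+\mathfrak m_i)$. As $\mathfrak m_0<\infty$, all these moments are finite. In particular,
\[
\delta_w(-N)\leq Ce^{-nN/8}+\int_{-\infty}^{-N/2}d_w\leq CN^{-3}.
\]
By \eqref{eq-slope} and the Cauchy--Schwarz inequality, $\int_{-\infty}^0|H_w'|\leq C(\sqrt{\mathfrak m_2}+\mathfrak m_0)$. So $H_w$ is bounded on $(-\infty,0]$. This proves \eqref{eq-w2}, and it gives $w(t)\leq A_w(t)\leq t+C$ for $t\leq0$.
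\end{proof}

The role of the Green function of $\Omega$ will be played by a function $G$ such that
\begin{equation}\label{eq-G}
G\in\cC_0,\qquad G\geq0,\qquad Q_G(\infty)<\infty,\qquad G\wedge a\in X\ \text{ for all }a>0 .
\end{equation}
We do not require $G$ to solve an equation, nor the origin to belong to $\Omega$. To such a function we associate the level
\[
\Sigma(G)=|\Omega|+\exp\left(\frac n{p-1}\big(J^\ast-Q_G(\infty)\big)\right).
\]

\begin{lemma}[Concentrating sequences]\label{lem-upper}
Let $u_k\in X$ satisfy $u_k\geq0$, $E(u_k)=1$, $u_k\to0$ a.e., and $\int_\Omega e^{nu_k^{p'}}\dd x\to S$. Then, after a translation of $\Omega$, there is a function $G$ satisfying \eqref{eq-G} such that $S\leq\Sigma(G)$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on the sequence but not on $k$, and we pass to subsequences without relabeling.

\emph{Step 1: the scale of concentration.} Define $F_k$ as in \eqref{eq-F}. Since $|\Omega|<\infty$, we have $u_k\to0$ in measure, so $u_k^\ast(t)\to0$ for every $t$. Hence
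\begin{equation}\label{eq-bounded-t}
\limsup_{k\to\infty}\,\sigma\int_0^Te^{-nF_k}\dd t\leq\frac\sigma n=|\Omega|\qquad\text{for every }T>0 .
\end{equation}
If, for every $\lambda$, the sets $\{t\geq0:F_k(t)\leq\lambda\}$ were bounded uniformly in $k$, then \eqref{eq-bounded-t} and \eqref{eq-distribution} would give $S\leq|\Omega|$. Each of these sets is bounded by \eqref{eq-scale}. Thus there are $\lambda_0\geq1$ and $L_k\to\infty$ with $F_k(L_k)\leq\lambda_0$. We set $U_k=L_k^{1/p}u_k$. As in \eqref{eq-height},
\begin{equation}\label{eq-Uk}
E(U_k)=L_k,\qquad U_k^\ast(L_k)\geq L_k-\lambda_0 .
\end{equation}

Fix $\lambda\geq\lambda_0$. For large $k$, \eqref{eq-scale} shows that every $t>C_1\lambda$ with $F_k(t)\leq\lambda$ satisfies $|t-L_k|\leq C_1\lambda$. At such a point $u_k^\ast(t)^{p'}=L_k+O(\lambda)$, and hence $U_k^\ast(t)=L_k+O(\lambda)$. By Taylor's formula,
\[
u_k^\ast(t)^{p'}=\frac{U_k^\ast(t)^{p'}}{L_k^{p'-1}}=p'U_k^\ast(t)-\frac{L_k}{p-1}+O\left(\frac{\lambda^2}{L_k}\right).
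\]
We insert this in \eqref{eq-F}, and use \eqref{eq-bounded-t} and \eqref{eq-distribution} for the remaining values of $t$. Letting $k\to\infty$ and then $\lambda\to\infty$, we obtain
\begin{equation}\label{eq-mass}
S-|\Omega|\leq\liminf_{k\to\infty}\,e^{-nL_k/(p-1)}\int_{\{U_k>0\}}e^{np'U_k}\dd x .
\end{equation}

\emph{Step 2: the center of concentration.} Let $a>0$ and $b_k=L_k-\lambda_0-2$. By \eqref{eq-Uk} and \eqref{eq-capacity} with $t=L_k$, we have $E((U_k-a)_+)\geq L_k-pa-C$ and $E(U_k\wedge b_k)\geq L_k-C$. Thus \eqref{eq-super} gives
\begin{equation}\label{eq-trunc}
E(U_k\wedge a)\leq pa+C,\qquad E((U_k-b_k)_+)\leq C .
\end{equation}
Suppose that $\{U_k\leq b_k+1\}$ fills at least half of every ball of radius $r$. By \eqref{eq-Uk}, the set $\{U_k\geq b_k+2\}$ has measure at least $|B_1|e^{-nL_k}$. Hence
\[
C\geq\int_{\{U_k\geq b_k+2\}}\int_{B_r(x)\cap\{U_k\leq b_k+1\}}\frac{\mathrm dy\dd x}{|x-y|^{2n}}\geq c\,e^{-nL_k}r^{-n}.
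\]
This is false for $r=e^{-T_k}$, where $T_k=L_k+C_2$ and $C_2>0$ is a large constant. So there is a point $x_k$ such that the function
\[
V_k=U_k(x_k+\cdot)
\]
exceeds $b_k+1$ on at least half of $B^{T_k}$.

Let $z_k=\int_{T_k}^\infty e_{V_k}$, and let $a_k$ be the mean of $V_k$ over $B^{T_k}$. By \eqref{eq-density} and Jensen's inequality, $\fint_{B^{T_k}}|V_k-a_k|^p\leq Cz_k$. Hence $a_k\geq b_k-Cz_k^{1/p}$, and \eqref{eq-Asup} gives $A_{V_k}(T_k)\geq b_k-Cz_k^{1/p}$. Therefore
\[
Q_{V_k}(T_k)=L_k-z_k-pA_{V_k}(T_k)+(p-1)T_k\leq C+Cz_k^{1/p}-z_k\leq C .
\]
Combining this with Lemma~\ref{lem-coercive}, \eqref{eq-monotone} and \eqref{eq-de}, we find that for $0\leq t\leq L_k$,
\begin{equation}\label{eq-Vk}
|Q_{V_k}(t)|+\|V_k\|_{L^p(\R^n)}+\int_0^{L_k}d_{V_k}\leq C,\qquad\int_{-\infty}^te_{V_k}\leq C(1+t).
\end{equation}

\emph{Step 3: the function $G$.} By \eqref{eq-Vk}, the sequence $(V_k)$ is bounded in $W^{s,p}(B)$ for every ball $B\Subset\R^n\setminus\{0\}$. So we may assume that $V_k\to G$ a.e.\ and weakly in $L^p(\R^n)$. Then $G\geq0$, and $G\in\cC_0$ by Fatou's lemma. By \eqref{eq-rho}, $\int_IA_{V_k}\to\int_IA_G$ for every bounded interval $I$. The functions $A_{V_k}$ are locally equicontinuous, since $|A_{V_k}'|^p\leq e_{V_k}$. Thus $A_{V_k}\to A_G$ pointwise, and Fatou's lemma gives
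\begin{equation}\label{eq-lsc}
Q_G(t)\leq\liminf_{k\to\infty}Q_{V_k}(t)\leq C\qquad\text{for all }t\geq0 .
\end{equation}
Hence $Q_G(\infty)<\infty$, which in particular excludes $G=0$.

If $|x_k|\to\infty$ along a subsequence, then $V_k\to0$ locally in measure because $|\Omega|<\infty$. This contradicts $G\neq0$. We may therefore assume that $(x_k)$ converges and, after translating $\Omega$, that $x_k\to0$. Then $U_k\wedge a\to G\wedge a$ weakly in $L^p(\R^n)$. By \eqref{eq-trunc} and Lemma~\ref{lem-space}, $G\wedge a\in X$. So $G$ satisfies \eqref{eq-G}.

\emph{Step 4: the level.} By \eqref{eq-Vk}, \eqref{eq-de} and $E(V_k)=L_k$, for every $M\in\mathbb N$ and all large $k$ we have
\[
\sum_{m=0}^M\delta_{V_k}(m)\leq C+C(1+L_k)e^{-n(L_k-M)/4},
\]
with $C$ independent of $M$. After a diagonal extraction, the limit $\delta_m=\lim_k\delta_{V_k}(m)$ exists for every integer $m\geq0$, and $\sum_m\delta_m<\infty$.

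Fix $m$ and let $\chi=(m+2-\Gamma)_+\wedge1$. By \eqref{eq-product} and \eqref{eq-Vk},
\[
E(\chi V_k)\leq C\int_{-\infty}^{m+2}e_{V_k}+Ce^{nm}\|V_k\|_{L^p(\R^n)}^p\leq C(m).
\]
By \eqref{eq-Onofri}, the integral of $e^{np'V_k}$ over $\{V_k>0\}\setminus B^{m+1}$ is thus bounded in $k$, and it does not contribute to the limit in \eqref{eq-mass}.

To treat the ball $B^{m+1}$, consider $v_k=(\Gamma+H_{V_k}(m))\#_mV_k$. This function belongs to $\cW$ and equals $V_k$ in $B^{m+1}$. Lemma~\ref{lem-glue}(ii) and the identity $P_{V_k}=L_k-Q_{V_k}$ give
\[
\frac{p-1}n\log\int_{B^{m+1}}e^{np'V_k}\dd x\leq J^\ast+P_{v_k}(-\infty)\leq J^\ast+L_k-Q_{V_k}(m)+C\delta_{V_k}(m).
\]
From \eqref{eq-mass} and \eqref{eq-lsc} we now obtain
\[
S-|\Omega|\leq\exp\left(\frac n{p-1}\big(J^\ast-Q_G(m)+C\delta_m\big)\right).
\]
Letting $m\to\infty$ completes the proof.
\end{proof}

It remains to show that the level $\Sigma(G)$ can always be exceeded.

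\begin{lemma}[Strict inequality]\label{lem-lower}
If $G$ satisfies \eqref{eq-G}, then $S>\Sigma(G)$.
\end{lemma}

\begin{proof}
Let $w$ and $c_0$ be as in Lemma~\ref{lem-profile}, and let $N$ be a large integer. Constants may depend on $G$ and $w$ but not on $N$, and the symbol $o(\cdot)$ refers to $N\to\infty$.

\emph{Step 1: the gluing radius.} Since $Q_G(\infty)<\infty$, we have $\int_0^\infty d_G<\infty$. By \eqref{eq-de} and \eqref{eq-slope}, it follows that $\sum_{j\geq0}\delta_G(j)<\infty$ and that $H_G(t)/t\to0$ as $t\to\infty$. For integers $m\in[N^2,2N^2]$, put
\[
\varepsilon(m)=\delta_G(m)+\sum_{j=m}^{m+2N}e^{-c_0|j-m-N|}\delta_G(j)+\frac1N\int_m^{m+2N}d_G .
\]
The sum of $\varepsilon(m)$ over these $m$ is at most $C\sum_{j\geq N^2}\delta_G(j)+C\int_{N^2}^\infty d_G=o(1)$. We can therefore fix an integer $m\in[N^2,2N^2]$ with
\begin{equation}\label{eq-choice}
\varepsilon(m)=o(N^{-2}).
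\end{equation}
We set $\ell=m+N$ and $\kappa=H_G(m)$, and note that $\kappa=o(m)$. By \eqref{eq-slope} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-drift}
\sup_{[m,m+2N]}|H_G-\kappa|\leq CN\big(\sqrt{\varepsilon(m)}+\varepsilon(m)\big)=o(1).
\end{equation}

\emph{Step 2: the test function.} Define the radial function
\[
W(t)=w(t-\ell)+\ell+\kappa-H_w(-N).
\]
By Lemma~\ref{lem-profile} and \eqref{eq-invariance}, there is a constant $C_3>0$ such that
\begin{equation}\label{eq-W}
\begin{gathered}
H_W(m)=\kappa,\qquad W\leq\Gamma+\kappa+C_3,\qquad\delta_W(m)\leq CN^{-3},\\
J(W)\geq J^\ast,\qquad P_W(-\infty)=m+o(m).
\end{gathered}
\end{equation}
Let $V=G\#_mW$. By Lemma~\ref{lem-glue}(i), \eqref{eq-choice} and \eqref{eq-W},
\begin{equation}\label{eq-EV}
E(V)\leq Q_G(m)+P_W(-\infty)+o(N^{-2}).
\end{equation}
The function $V$ need not vanish on $B^m\setminus\Omega$. To correct this, we set
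\[
\Lambda=1+\frac{2(C_3+4)}m,\qquad U=\big(V\wedge(\Lambda G)\big)_+,\qquad\widetilde G=G\vee(V/\Lambda).
\]

We now estimate $E(U)$. The function $\widetilde G$ belongs to $\cC_0$ and satisfies $\widetilde G\geq G$. It equals $G$ outside $B^m$, because $V=G\geq0$ there. By \eqref{eq-lattice},
\[
e_U\leq e_V+\Lambda^p(e_G-e_{\widetilde G}).
\]
For $T>m$, we use $A_{\widetilde G}\geq A_G$, the monotonicity of the outer energy, and Lemma~\ref{lem-glue}(iii) to get
\begin{align*}
\int_{-\infty}^T(e_G-e_{\widetilde G})
&=Q_G(T)-Q_{\widetilde G}(T)+p\big(A_G(T)-A_{\widetilde G}(T)\big)\\
&\leq Q_G(\infty)-Q_{\widetilde G}(m)\\
&\leq Q_G(\infty)-Q_G(m)+C\delta_G(m).
\end{align*}
Since $\Lambda^p-1\leq CN^{-2}$ and $Q_G(\infty)-Q_G(m)=o(1)$, multiplying the last line by $\Lambda^p$ changes it only by $o(N^{-2})$. We add \eqref{eq-EV}, so that the terms $Q_G(m)$ cancel, and let $T\to\infty$. This gives $E(U)\leq L$ for a number $L$ with
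\begin{equation}\label{eq-L}
L=Q_G(\infty)+P_W(-\infty)+o(N^{-2}),\qquad 1\leq L\leq3N^2 .
\end{equation}
For every $a>0$ we have $0\leq U\wedge(\Lambda a)\leq\Lambda(G\wedge a)$. Hence $U\wedge(\Lambda a)\in X$ by Lemma~\ref{lem-space}(iii). Letting $a\to\infty$ and using Lemma~\ref{lem-space}(i), we see that $U\in X$. Thus $L^{-1/p}U$ is admissible for $S$.

\emph{Step 3: the correction removes little mass.} Let
\[
Z=\{m+1\leq\Gamma\leq m+2N\}\cap\{G\geq\Gamma+\kappa-2\}.
\]
For large $N$ we have $\Lambda\leq2$, and $\Gamma+\kappa\geq m/2$ in $B^m$. So, on $Z$,
\[
\Lambda G\geq\Gamma+\kappa+(\Lambda-1)\frac m2-4=\Gamma+\kappa+C_3\geq W=V .
\]
Hence $U=W_+$ on $Z$. Moreover, $G>0$ on $Z$, so $Z\subset\Omega$ up to a null set.

Let $I_W=\int_{\R^n}e^{np'W}\dd x$, and let $\nu$ be the probability measure $I_W^{-1}e^{np'W}\dd x$. In the variables $(t-\ell,\omega)$, this measure does not depend on $N$. By \eqref{eq-w1}, its density with respect to $\mathrm dt\dd\omega$ is at most $Ce^{-c_0|t-\ell|}$.

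Let $j\in[m,m+2N]$ be an integer. By \eqref{eq-drift}, the inequality $G<\Gamma+\kappa-2$ implies $|G-\Gamma-H_G(j)|>1$. By Lemma~\ref{lem-Poincare}, the part of $[j,j+1)\times\Sp$ where this happens has $\mathrm dt\dd\omega$-measure at most $C\delta_G(j)$. Summing over $j$ and using \eqref{eq-choice}, we obtain
\begin{equation}\label{eq-nuZ}
\nu(\R^n\setminus Z)\leq Ce^{-c_0N}+C\varepsilon(m)=o(N^{-2}).
\end{equation}

\emph{Step 4: the gain.} By \eqref{eq-w1}, there is $t_1<0$ with $w(t_1)\leq w(0)-2$. The annuli
\[
\{t_1-1\leq\Gamma-\ell\leq t_1\}\qquad\text{and}\qquad\{0\leq\Gamma-\ell\leq1\}
\]
have positive $\nu$-measures that do not depend on $N$. For large $N$, the function $W$ is positive on both. Its values on the second annulus exceed those on the first by at least $2$, so $|W-L|\geq1$ on one of them. Together with \eqref{eq-nuZ}, this shows that
\[
\nu\big(Z\cap\{|U-L|\geq1\}\big)\geq c .
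\]
Using \eqref{eq-Young}, then \eqref{eq-L} and \eqref{eq-nuZ}, we get
\begin{align*}
\int_Z\exp\left(\frac{nU^{p'}}{L^{p'-1}}\right)\mathrm dx
&\geq e^{-nL/(p-1)}I_W\left(\nu(Z)+\frac cL\right)\\
&\geq\exp\left(\frac n{p-1}\big(J(W)-Q_G(\infty)\big)\right)\big(1+cN^{-2}-o(N^{-2})\big).
\end{align*}
On $\Omega\setminus Z$ the integrand is at least $1$, and $|Z|\leq|B^m|\leq Ce^{-nN^2}$. Since $J(W)\geq J^\ast$, we conclude that
\[
S\geq\Sigma(G)+cN^{-2}-o(N^{-2}).
\]
The right-hand side is larger than $\Sigma(G)$ when $N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ext}]
If $\alpha<\alpha^\ast$, then by Theorem~\ref{thm-sharp} the integrands along a maximizing sequence are bounded in $L^{\alpha^\ast/\alpha}(\Omega)$. The result follows from Lemma~\ref{lem-space}(i) and Vitali's theorem.

Let $\alpha=\alpha^\ast$, and let $(u_k)$ be a maximizing sequence for $S$. We may assume that $u_k\geq0$, that $E(u_k)=1$, and that $u_k\to u\in X$ weakly and a.e. Then $E(u)\leq1$. If $u=0$, then Lemmas~\ref{lem-upper} and \ref{lem-lower} give $S\leq\Sigma(G)<S$, which is absurd. So $u\neq0$.

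We finish with the argument of Lions~\cite{Lio85}. The Brezis--Lieb lemma~\cite{BL83}, applied in $L^p(\R^{2n})$, gives $E(u_k-u)\to1-E(u)<1$. For every $\varepsilon>0$ we have
\[
u_k^{p'}\leq(1+\varepsilon)|u_k-u|^{p'}+C_\varepsilon u^{p'} .
\]
Moreover, $e^{\lambda u^{p'}}\in L^1(\Omega)$ for every $\lambda>0$. Indeed, $u\leq a+(u-a)_+$ and $E((u-a)_+)\to0$ as $a\to\infty$, so this follows from Theorem~\ref{thm-sharp}. If $\varepsilon$ is small, then H\"older's inequality and Theorem~\ref{thm-sharp} show that $e^{nu_k^{p'}}$ is bounded in $L^r(\Omega)$ for some $r>1$ and all large $k$. By Vitali's theorem, $\int_\Omega e^{nu^{p'}}\dd x=S$. Hence $\gamma^{-1/p}u$ attains $S_{\alpha^\ast}(\Omega)$.
\end{proof}

\begin{thebibliography}{DNPV12}

\bibitem[Ada88]{Ada88} D.~R. Adams, \emph{A sharp inequality of J. Moser for higher order derivatives}, Ann. of Math. (2) \textbf{128} (1988), 385--398.

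\bibitem[AL89]{AL89} F.~J. Almgren, Jr. and E.~H. Lieb, \emph{Symmetric decreasing rearrangement is sometimes continuous}, J. Amer. Math. Soc. \textbf{2} (1989), 683--773.

\bibitem[BL83]{BL83} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem[CC86]{CC86} L. Carleson and S.-Y.~A. Chang, \emph{On the existence of an extremal function for an inequality of J. Moser}, Bull. Sci. Math. (2) \textbf{110} (1986), 113--127.

\bibitem[CNR21]{CNR21} G. Csat\'o, V.~H. Nguyen and P. Roy, \emph{Extremals for the singular Moser--Trudinger inequality via $n$-harmonic transplantation}, J. Differential Equations \textbf{270} (2021), 843--882.

\bibitem[DNPV12]{DNPV12} E. Di Nezza, G. Palatucci and E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. \textbf{136} (2012), 521--573.

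\bibitem[DPQ23]{DPQ23} L.~M. Del Pezzo and A. Quaas, \emph{The fundamental solution of the fractional $p$-Laplacian}, arXiv preprint, 2023.

\bibitem[Flu92]{Flu92} M. Flucher, \emph{Extremal functions for the Trudinger--Moser inequality in 2 dimensions}, Comment. Math. Helv. \textbf{67} (1992), 471--497.

\bibitem[FS08]{FS08} R.~L. Frank and R. Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. \textbf{255} (2008), 3407--3430.

\bibitem[IMM16]{IMM16} S. Iula, A. Maalaoui and L. Martinazzi, \emph{A fractional Moser--Trudinger type inequality in one dimension and its critical points}, Differential Integral Equations \textbf{29} (2016), 455--492.

\bibitem[Iul17]{Iul17} S. Iula, \emph{A note on the Moser--Trudinger inequality in Sobolev--Slobodeckij spaces in dimension one}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{28} (2017), 871--884.

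\bibitem[KL24]{KL24} M. Kim and S.-C. Lee, \emph{Singularities of solutions of nonlocal nonlinear equations}, arXiv preprint, 2024.

\bibitem[Lin96]{Lin96} K.-C. Lin, \emph{Extremal functions for Moser's inequality}, Trans. Amer. Math. Soc. \textbf{348} (1996), 2663--2671.

\bibitem[Lio85]{Lio85} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, I}, Rev. Mat. Iberoamericana \textbf{1} (1985), 145--201.

\bibitem[LL13]{LL13} N. Lam and G. Lu, \emph{A new approach to sharp Moser--Trudinger and Adams type inequalities: a rearrangement-free argument}, J. Differential Equations \textbf{255} (2013), 298--325.

\bibitem[LR08]{LR08} Y. Li and B. Ruf, \emph{A sharp Trudinger--Moser type inequality for unbounded domains in $\R^n$}, Indiana Univ. Math. J. \textbf{57} (2008), 451--480.

\bibitem[Mar15]{Mar15} L. Martinazzi, \emph{Fractional Adams--Moser--Trudinger type inequalities}, Nonlinear Anal. \textbf{127} (2015), 263--278.

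\bibitem[MM20]{MM20} G. Mancini and L. Martinazzi, \emph{Extremals for fractional Moser--Trudinger inequalities in dimension 1 via harmonic extensions and commutator estimates}, Adv. Nonlinear Stud. \textbf{20} (2020), 599--632.

\bibitem[Mos71]{Mos71} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. \textbf{20} (1971), 1077--1092.

\bibitem[Pee66]{Pee66} J. Peetre, \emph{Espaces d'interpolation et th\'eor\`eme de Soboleff}, Ann. Inst. Fourier (Grenoble) \textbf{16} (1966), 279--317.

\bibitem[PR19]{PR19} E. Parini and B. Ruf, \emph{On the Moser--Trudinger inequality in fractional Sobolev--Slobodeckij spaces}, J. Anal. Math. \textbf{138} (2019), 281--300.

\bibitem[Ruf05]{Ruf05} B. Ruf, \emph{A sharp Trudinger--Moser type inequality for unbounded domains in $\R^2$}, J. Funct. Anal. \textbf{219} (2005), 340--367.

\bibitem[Ser64]{Ser64} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. \textbf{111} (1964), 247--302.

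\bibitem[Ser65]{Ser65} J. Serrin, \emph{Isolated singularities of solutions of quasi-linear equations}, Acta Math. \textbf{113} (1965), 219--240.

\bibitem[Tru67]{Tru67} N.~S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. \textbf{17} (1967), 473--483.

\bibitem[Zha19]{Zha19} C. Zhang, \emph{Trudinger--Moser inequalities in fractional Sobolev--Slobodeckij spaces and multiplicity of weak solutions to the fractional-Laplacian equation}, Adv. Nonlinear Stud. \textbf{19} (2019), 197--217.

\end{thebibliography}

\end{document}
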